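\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title[Logarithmic non-concentration]{Logarithmic non-concentration for reaction-diffusion systems with mass dissipation: critical exponential growth and integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
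Yang, Kostianko, Sun, Tang and Zelik proved global boundedness for one dimensional mass dissipating systems with cubic intermediate sums, polynomially bounded nonlinearities and bounded data. They asked whether integrable data suffice. We replace the polynomial bound by $\exp(|u|^\gamma)$ with $\gamma<1/\Theta$, where $\Theta=\sum_i(1-d_i/d_{i+1})_+$ and $d_i$ are the diffusion coefficients, and we construct blow-up for every $\gamma>1/\Theta$. If $\Theta=0$, no growth bound is needed. This holds for any number of species and in any dimension $n$, for a range of intermediate sum orders which contains $3$ if $n=1$ and always contains $2$. The main tool is a logarithmic bound for local averages of solutions. We also answer the question on integrable data. Global classical solutions exist for all such data and are unique for generic data, but uniqueness can fail, already for a cubic system of two equations. For polynomial Lipschitz growth we find the sharp condition on the tails of the data that guarantees uniqueness.
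\end{abstract}

\maketitle
\noindent{\small\textbf{Classification AMS 2020:} 35A01, 35A02, 35B44, 35K57.}

\section{Introduction and main results}

\subsection{Problem setting and Main result}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary. We consider concentrations $u=(u_1,\dots,u_m)$ governed by
\begin{equation}\label{sys}
\begin{cases}
\pa_tu_i-d_i\Delta u_i=f_i(x,t,u),&x\in\Omega,\ t>0,\\
\pa_\nu u_i=0,&x\in\pa\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x),&x\in\Omega,
\end{cases}
\end{equation}
where $d_i>0$ and $u_{i,0}\in L^1_+(\Omega)$. Write $|u|=\sum_i|u_i|$. The following conditions are understood for all $(x,t)$ and all $u\in\R^m_+$.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} (local Lipschitz continuity and quasi-positivity) $f_i$ is measurable in $(x,t)$ and Lipschitz in $u$ on bounded sets, uniformly in $(x,t)$, and $f_i\ge0$ when $u_i=0$.
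\item\label{A2} (mass dissipation) $\sum_{i=1}^mf_i\le0$.
\item\label{A3} (intermediate sums of order $r\in[1,\infty)$) There are $a_{ij}\ge0$ with $a_{ii}>0$ such that
\[
\sum_{j=1}^ia_{ij}f_j(x,t,u)\le C(1+|u|)^r,\qquad i=1,\dots,m-1.
\]
By \eqref{A2}, the same holds for $i=m$ with $a_{mj}=1$.
\item\label{A4} (exponential bound of order $\gamma>0$) $f_i(x,t,u)\le C\exp(|u|^\gamma)$ for all $i$.
\end{enumerate}

Two numbers determined by the diffusion coefficients enter the results. The first is
\begin{equation}\label{Theta}
\Theta=\sum_{i=1}^{m-1}\Big(1-\frac{d_i}{d_{i+1}}\Big)_+,
\end{equation}
with the species ordered as in \eqref{A3}. For the second, put $d_-=\min d_i$, $d_+=\max d_i$ and $H(s)=\max\{d_-s,d_+s\}$. Barenblatt's equation $\pa_t\phi=H(\Delta\phi)$ has a positive solution $t^{-\delta/2}\Phi(x/\sqrt t)$ with Gaussian decay for exactly one $\delta>0$. We set
\begin{equation}\label{rstar}
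r_*=1+\frac2{n-\delta},\qquad\text{and note that}\qquad r_*>\max\Big\{2,\,1+\frac2n\Big\}
\end{equation}
by Lemma \ref{lem:Phi}. Here $r_*=\infty$ if $d_-=d_+$. Thus $r_*>3$ in one dimension.

Classical solutions are regular for $t>0$ and take their data in $L^1(\Omega)$, see Definition \ref{def:sol}.

\begin{theorem}[Exponential growth and integrable data]\label{thm:main}
Assume \eqref{A1}--\eqref{A3} with $r\le r_*$. If $\Theta>0$, assume also \eqref{A4} with $\gamma<1/\Theta$.
\begin{enumerate}[label=(\roman*)]
\item For every $u_0\in L^1_+(\Omega)^m$, system \eqref{sys} has a global classical solution.
\item Every classical solution extends to a global one. If $\|u_0\|_{L^1}\le M$ and $\bar t>0$, then
\[
\sup_{t\ge\bar t}\|u(t)\|_{L^\infty(\Omega)}\le C(M,\bar t).
\]
\item For bounded data the solution is unique and bounded on $\Omega\times(0,\infty)$. The data with a unique solution form a dense $G_\delta$ subset of $L^1_+(\Omega)^m$.
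\end{enumerate}
\end{theorem}

The value $1/\Theta$ cannot be increased, whatever $n$, $m$ and the $d_i$ are.

\begin{theorem}[Blow-up above the critical growth]\label{thm:blow}
Let $\Theta>0$ and $\gamma>1/\Theta$. There are nonlinearities satisfying \eqref{A1} and
\[
\sum_{j=1}^mf_j=0,\qquad\sum_{j=1}^if_j\le0,\qquad|f_i|\le C\exp(|u|^\gamma)\qquad(i=1,\dots,m),
\]
for which the solution with datum $(2,\dots,2)$ blows up in finite time.
\end{theorem}

Uniqueness for a given unbounded datum depends on the growth of the Lipschitz constant. Suppose that, for some $k>0$,
\begin{equation}\label{Lip}
|f(x,t,u)-f(x,t,v)|\le C(1+|u|+|v|)^k|u-v|,
\end{equation}
and define
\[
I(\lambda)=\int_{\{|u_0|>\lambda\}}|u_0|\,dx,\qquad
I_k(\lambda)=\begin{cases}1,&k<2/n,\\(\log\lambda)^{-n/2},&k=2/n,\\ \lambda^{1-nk/2},&k>2/n.\end{cases}
\]

\begin{theorem}[Sharp uniqueness class]\label{thm:uniq}\hfill
\begin{enumerate}[label=(\roman*)]
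\item Assume \eqref{A1}--\eqref{A3} with $r\le r_*$, and \eqref{Lip}. If $I(\lambda)=o(I_k(\lambda))$ as $\lambda\to\infty$, the classical solution is unique. In the three cases this covers all data in $L^1$, $L\log^{n/2}L$ and $L^{nk/2}$, respectively.
\item Let $k\ge2/n$. There are an autonomous system with $m=2$ and $d_1=d_2=1$, satisfying \eqref{Lip} and \eqref{A1}--\eqref{A3} with $r\le1+2/n$, and a datum with $I(\lambda)=O(I_k(\lambda))$, for which there are two global classical solutions.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item A polynomial upper bound implies \eqref{A4} for every $\gamma>0$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{YKSTZ}, where $n=1$, $r\le3$ and the data are bounded.
\item The remark after that theorem asks whether it holds for $L^1$ data, and suggests that it holds for $L^3$ data. Existence and boundedness away from $t=0$ do hold in $L^1$, with no further hypothesis. Uniqueness fails in $L^1$ for $f_1=-f_2=u_1u_2(u_1-u_2)$. In $L^3$ it holds for polynomials of degree at most seven and fails for one of degree eight (take $n=1$ and $k=7$ in Subsection \ref{sec:uniq}).
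\item Positive weights in \eqref{A2} are allowed: rescale the $u_i$ and increase $\gamma$ slightly.
\item Neither $r\le r_*$ nor $u_0\in L^1$ can be relaxed, see Remarks \ref{rem:r} and \ref{rem:measure}. We do not decide the borderline case $\gamma=1/\Theta$. Our blow-up examples depend on $(x,t)$, as the setting of \cite{YKSTZ} permits.
\end{itemize}
\end{remark}

\subsection{State of the art}
Pierre and Schmitt \cite{PS} showed that \eqref{A1} and \eqref{A2} allow blow-up; see \cite{Pie} for a survey. For bounded data, quadratic nonlinearities give global solutions in all dimensions \cite{CGV,Sou,FMT}. Intermediate sums were introduced by Morgan \cite{Mor}. Under a polynomial bound on $f$, the order $r=2$ was reached for $n=2$ in \cite{MT} and for $n\le4$ in \cite{BDD}. For $n=1$, the order $r=3$ was obtained in \cite{STY} with an entropy inequality. The work closest to ours, \cite{YKSTZ}, removed that inequality by means of a Morrey bound and allowed $r$ slightly above $3$.

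Faster than polynomial growth has mostly been studied for two species with $f_1\le0$ and $f_1+f_2\le0$. In the whole space, no growth condition is needed if $d_1\ge d_2$ \cite{MP}, and exponential rates are treated in \cite{HLV}. For $d_1<d_2$, Wang \cite{Wang} recently reached the orders $\gamma<d_2/(d_2-d_1)$, and \cite{Sup} deals with super-exponential rates in bounded domains. This number is $1/\Theta$ for $m=2$. In those systems $u_1$ is bounded by the maximum principle. Under \eqref{A3} no component is bounded a priori.

For integrable data, weak solutions are known for linear intermediate sums \cite{Pie} and for a class of quadratic systems \cite{PR}. Data in $L^1\cap H^{-1}$ are treated in \cite{LP}. The spaces $L^{nk/2}$ and $L\log^{n/2}L$ are familiar from the scalar equation $\pa_tu-\Delta u=u^{k+1}$, where they govern existence \cite{BC,Miy}. Here they govern uniqueness.

\subsection{Key ideas}
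We start from the idea of \cite{YKSTZ} that mass dissipation prevents concentration. Testing with Barenblatt's solution gives $\int_{B_\sigma}|u|\le C\sigma^\delta$ in every dimension. A local form of the duality method \cite{Mor,Pie} turns this into $L^q$ bounds for all finite $q$. Neither step uses \eqref{A4}.

The central estimate is the \emph{logarithmic non-concentration} bound
\[
\sigma^{-n}\int_{B_\sigma(x)}|u(t)|\le C|\log\sigma|^{\Theta+\eps}.
\]
By \eqref{A3}, the production of $u_i$ is controlled by the reaction terms of the earlier species. By positivity, the consumption of $u_i$ is controlled by its production, when both are weighted with the heat kernel of $u_i$. Passing from the kernel of $u_j$ to that of $u_i$ costs about $|\log\sigma|^{(1-d_j/d_i)_+}$, and these exponents add up to $\Theta$. For two species, comparison of heat kernels goes back to \cite{MP} and is also used in \cite{Wang,Sup}.

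For integrable data the reaction terms have no usable bound near $t=0$. We show instead that $|u|\le CK$ in the parabolic cones over the set where the maximal function of $u_0$ is at most $K$, as in Calder\'on's approach to Fatou theorems. Only the values of $f$ in this region are needed to recover the datum.

\subsection{Application}
For a chain $S_1\to S_2\to\dots\to S_m$ one has $f_i=g_{i-1}-g_i$ with rates $g_i\ge0$ and $g_0=g_m=0$. So \eqref{A2} and \eqref{A3} hold. Under \eqref{A1}, arbitrary rates are admissible if $d_1\ge\dots\ge d_m$. If $(d_1,d_2,d_3)=(1,2,3)$, the critical order is $\gamma=6/5$.

The mass action Belousov--Zhabotinsky system in \cite{YKSTZ} has degree four and cubic intermediate sums. On an interval it therefore has global classical solutions for all $L^1$ data, and these are unique for $L^{3/2}$ data. The reaction $b_1S_1+\dots+b_lS_l\rightleftharpoons S_{l+1}+S_{l+2}$, solved in \cite{BDD} for $n\le4$ and smooth data, has quadratic intermediate sums. It is now covered for all $n$ and all $L^1$ data.

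\medskip
\noindent\textbf{Organisation of the paper:} Section \ref{sec:pre} collects the linear tools, and Section \ref{sec:Morrey} contains the local estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:blow} and \ref{thm:uniq} in Section \ref{sec:ext}.

\section{Preliminaries}\label{sec:pre}

\subsection{Classical solutions and reflection}
\begin{definition}\label{def:sol}
A classical solution on $[0,T)$ is a function $u\in C([0,T);L^1_+(\Omega)^m)$ which belongs to $W^{2,1}_p(\Omega\times(s,s'))$ for all $p<\infty$ and $0<s<s'<T$, and which satisfies \eqref{sys} almost everywhere.
\end{definition}

Such solutions are $C^{2,1}$ for $t>0$ when $f$ is locally H\"older continuous. Under \eqref{A1}, bounded data have a bounded local solution, which can be continued as long as it stays bounded \cite{Pie}. We write $z=|u|$ and $z_0=|u_0|$. Then $\|z(t)\|_{L^1}\le\|z_0\|_{L^1}$ by \eqref{A2}. Also, \eqref{A1} and \eqref{A2} force $f(x,t,0)=0$, so
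\[
\Lambda(R):=\sup\{|f(x,t,v)|:\ x\in\Omega,\ t>0,\ v\in\R^m_+,\ |v|\le R\}<\infty.
\]
Let $S(t)$ be the Neumann heat semigroup. For each $L>0$, its kernel satisfies (see \cite{GS})
\begin{equation}\label{kernel}
p_t(x,y)\le C_Lt^{-n/2},\qquad p_t(x,y)\ge c_Lt^{-n/2}\ \text{ if }|x-y|\le L\sqrt t,\qquad0<t\le L.
\end{equation}

Let $\Omega'$ be a thin neighbourhood of $\overline\Omega$. Let $\pi:\Omega'\to\overline\Omega$ be the identity on $\overline\Omega$ and the reflection along normals outside. The metric $\mathsf g=D\pi^TD\pi$ is Lipschitz and equals the identity on $\overline\Omega$. Its Laplace--Beltrami operator $\LL$ has leading coefficients $\mathsf g^{-1}$ and bounded first order coefficients, and it is symmetric with respect to $dV=\sqrt{\det\mathsf g}\,dx$. We extend $u_i$ and the functions $f_i(x,t,u(x,t))$ to $\Omega'$ by composition with $\pi$. Because of the Neumann condition the extension of $u_i$ is still $W^{2,1}_p$, and
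\[
\pa_tu_i-d_i\LL u_i=f_i\quad\text{in }\Omega'\times(0,T).
\]
With $\mathsf D=-\sum_if_i\ge0$, every smooth $\varphi$ with compact support in $x$ satisfies
\begin{equation}\label{test}
\frac d{dt}\int z\varphi\,dV=\sum_i\int u_i(\pa_t+d_i\LL)\varphi\,dV-\int\mathsf D\varphi\,dV.
\end{equation}

For $X=(x,t)$ put $Q_\rho(X)=B_\rho(x)\times(t-\rho^2,t]$. If $X'\in Q_a(X)$, then $Q_b(X')\subset Q_{a+b}(X)$. Fix a small $\rho_0\le1/2$ such that $B_{3\rho_0}(x)\subset\Omega'$ for $x\in\overline\Omega$. We call $Q_\rho(X)$ \emph{admissible} if $\rho\le\rho_0$ and its closure lies in $\Omega'\times(0,T)$. An omitted centre is $X_0=(x_0,t_0)$. Set
\[
[v]_{q,Q}=\Big(\frac1{|Q|}\iint_Q|v|^q\Big)^{1/q}.
\]
On admissible cylinders the local maximum principle \cite[Chapter VII]{Lie} gives
\begin{equation}\label{lmp}
z(X_0)\le C\Big([z]_{1,Q_\rho}+\rho^2\sum_i[f_i^+]_{n+1,Q_\rho}\Big).
\end{equation}

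\subsection{An auxiliary lemma}
By \cite{KPV}, see also \cite[Theorem 1.1 and Section 3]{AT}, there is a unique $\delta>0$ for which
\begin{equation}\label{Phi}
H(\Delta\Phi)+\tfrac12y\cdot\nabla\Phi+\tfrac\delta2\Phi=0\quad\text{in }\R^n
\end{equation}
has a solution $\Phi\in C^2$ with $0<\Phi\le Ce^{-c|y|^2}$. This solution is unique up to a factor, hence radial.

\begin{lemma}\label{lem:Phi}
The functions $\nabla\Phi$ and $D^2\Phi$ have Gaussian decay. We have $n-2<\delta\le n$, and $\delta=n$ exactly when $d_-=d_+$. There is $R_0>0$ such that $\Delta\Phi<0$ for $|y|<R_0$ and $\Delta\Phi>0$ for $|y|>R_0$.
\end{lemma}

\begin{proof}
In the variable $s=|y|\ge1$ we have $|\Phi''|\le C(\Phi+s|\Phi'|)$. The mean value theorem and Gronwall's lemma on $[s,s+1/s]$ give the decay. Integrating \eqref{Phi} yields $\frac{n-\delta}2\int\Phi=(d_+-d_-)\int(\Delta\Phi)_+$, which proves the assertions comparing $\delta$ with $n$.

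Let $\Psi=\delta\Phi+s\Phi'=-2H(\Delta\Phi)$. Then $\Psi(0)>0$, and $\Psi$ has a zero because $s^{\delta-1}\Psi=(s^\delta\Phi)'$ and $s^\delta\Phi\to0$ at infinity. At any zero, $\Delta\Phi=0$ and $\Phi'=-\delta\Phi/s<0$, so $\Psi'=(\delta+2-n)\Phi'$. At the first zero $R_0$ this gives $\delta\ge n-2$. If $\delta=n-2$, a multiple of $s^{-\delta}$ solves the radial equation with the same Cauchy data at $R_0$ as $\Phi$, which is impossible. Hence $\Psi'<0$ at every zero, and there is only one.
\end{proof}

\section{Bounds in Morrey spaces}\label{sec:Morrey}
In this section and the next, the hypotheses of Theorem \ref{thm:main} are in force and $u$ is a classical solution on $[0,T)$. Constants do not depend on $u$ or $T$. We may assume $r>1$, and we put
\[
\beta=\frac2{r-1}\ge n-\delta,\qquad W(y)=(1+|y|^2)^{-n},\qquad\xi=\mathsf g(x_0)^{1/2}(x-x_0).
\]
Since $\mathsf g$ is Lipschitz,
\begin{equation}\label{freeze}
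|(\LL-\Delta_\xi)\varphi|\le C\big(|\xi||D^2\varphi|+|\nabla\varphi|\big).
\end{equation}
We fix any $q\ge r(n+3)$.

\subsection{A monotonicity formula}
Define
\[
\phi=\tau^{-\delta/2}\Phi(\xi/\sqrt\tau),\qquad\omega=\tau^{-\delta/2}W(\xi/\sqrt\tau),\qquad\tilde\phi=\phi+\tau^{1/4}(A\phi+\omega).
\]
By \eqref{Phi},
\[
e_i(\xi,\tau):=(\pa_\tau-d_i\Delta_\xi)\phi=H(\Delta_\xi\phi)-d_i\Delta_\xi\phi\ge0.
\]
With $y=\xi/\sqrt\tau$ we obtain
\[
(\pa_\tau-d_i\Delta_\xi)\tilde\phi\ge e_i+\tau^{-\frac34-\frac\delta2}\Big[\tfrac A4\Phi+\big(\tfrac14-\tfrac\delta2\big)W-\tfrac12y\cdot\nabla W-d_i\Delta W\Big].
\]
The sum of the last three terms in the bracket, divided by $W$, tends to $\frac14-\frac\delta2+n\ge\frac34$ at infinity. We can therefore fix $A$ so that the bracket is at least $W/2$ everywhere. By \eqref{freeze}, replacing $\Delta_\xi$ by $\LL$ costs at most $C\tau^{-1/2}\omega$. After decreasing $\rho_0$,
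\begin{equation}\label{barrier}
(\pa_\tau-d_i\LL)\tilde\phi\ge e_i\qquad\text{for }0<\tau\le2\rho_0^2.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $Q_\rho$ be admissible and $0<\sigma\le\rho/2$. Let $\zeta$ be a standard cut-off function for $B_{\rho/2}(x_0)\subset B_\rho(x_0)$. Put $\tau=t_0+\sigma^2-t$ and $\JJ(\tau)=\int z\zeta\tilde\phi\,dV$. For $\sigma^2\le\tau_1\le\tau_2\le\sigma^2+\rho^2$,
\begin{equation}\label{mono}
\JJ(\tau_1)+\int_{\tau_1}^{\tau_2}\!\!\int\zeta\Big(\sum_iu_ie_i+\mathsf D\phi\Big)dV\,d\tau\le\JJ(\tau_2)+C\rho^{-\delta-2}\int_{\tau_1}^{\tau_2}\!\!\int_{B_\rho(x_0)}z\,dx\,d\tau.
\end{equation}
Consequently,
\begin{equation}\label{Morrey}
\sigma^{-n}\int_{B_\sigma(x_0)}z(t_0)\,dx\le C(\rho/\sigma)^{n-\delta}[z]_{1,Q_\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Use $\varphi=\zeta\tilde\phi$ in \eqref{test} and apply \eqref{barrier}. The terms with derivatives of $\zeta$ are at most $C\rho^{-\delta-2}$, because $\tilde\phi+|\xi||\nabla\tilde\phi|\le C\omega\le C|\xi|^{-\delta}$. This gives \eqref{mono}. For \eqref{Morrey}, take $\tau_1=\sigma^2$ and average over $\tau_2\in(\rho^2/2,\rho^2)$, where $\tilde\phi\le C\rho^{-\delta}$.
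\end{proof}

\subsection{Higher integrability}
\begin{lemma}\label{lem:dual}
If $Q_{2\sigma}$ is admissible, then
\[
[z]_{q,Q_\sigma}\le C\big([z]_{1,Q_{2\sigma}}+\sigma^2+\sigma^2[z]^r_{q,Q_{2\sigma}}\big).
\]
\end{lemma}

\begin{proof}
Rescale $Q_{2\sigma}$ to $Q_2$. The coefficients of $\LL$ keep their bounds, and \eqref{A3} becomes
\begin{equation}\label{rows}
\sum_{j\le i}a_{ij}(\pa_t-d_j\LL)u_j\le F:=C\sigma^2(1+z)^r,\qquad i=1,\dots,m.
\end{equation}
Let $R_i=2-i/m$. Take a smooth $\theta\ge0$ with compact support in the interior of $Q_{R_i}$ and $\|\theta\|_{L^{q'}}=1$. Let $\psi\ge0$ solve $-\pa_t\psi-d_i\LL\psi=\theta$ in $Q_2$, with zero lateral and terminal values. Maximal regularity \cite[Chapter VII]{Lie} bounds $\psi$ in $W^{2,1}_{q'}$. It is then bounded in $L^{(q/r)'}$, since $(r-1)/q<2/(n+2)$.

Choose a cut-off $\zeta$ equal to $1$ on $Q_{(R_i+R_{i-1})/2}$ and vanishing outside $Q_{R_{i-1}}$ and near its parabolic boundary. Interior estimates give $|\psi|+|\nabla\psi|\le C$ on the support of the derivatives of $\zeta$. Therefore
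\[
(-\pa_t-d_j\LL)(\zeta\psi)=\theta+(d_i-d_j)\zeta\LL\psi+O(1).
\]
Testing \eqref{rows} with $\zeta\psi$ and taking the supremum over $\theta$, we find
\[
\|u_i\|_{L^q(Q_{R_i})}\le C\Big(\sum_{j<i}\|u_j\|_{L^q(Q_{R_{i-1}})}+\|z\|_{L^1(Q_2)}+\|F\|_{L^{q/r}(Q_2)}\Big).
\]
Induction on $i$ finishes the proof.
\end{proof}

\begin{proposition}\label{pro:eps}
There is $\eps_0\in(0,1)$ with the following property. If $Q_\rho$ is admissible and
\begin{equation}\label{small}
K\ge1,\qquad[z]_{1,Q_\rho}\le K,\qquad\rho^\beta K\le\eps_0,
\end{equation}
then $[z]_{q,Q_{\rho/8}}\le CK$.
\end{proposition}

\begin{proof}
For $\sigma\le\rho/8$ set
\[
E(\sigma)=\sigma^\beta\sup\big\{[z]_{q,Q_\sigma(X)}:\ Q_{4\sigma}(X)\subset Q_{\rho/2}(X_0)\big\}.
\]
For such $X$, estimate \eqref{Morrey} on cylinders of radius $\rho/2$ gives $[z]_{1,Q_{2\sigma}(X)}\le CK(\rho/\sigma)^\beta$. Moreover, $Q_{2\sigma}(X)$ is covered by a bounded number of cylinders $Q_{\sigma/2}(X')$ with $X'\in Q_{2\sigma}(X)$, and each of them competes in $E(\sigma/2)$. Since $\beta+2=\beta r$, Lemma \ref{lem:dual} yields
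\[
E(\sigma)\le C_1\big(\rho^\beta K+E(\sigma/2)^r\big).
\]
Choose $\eps_0$ with $(2C_1)^r\eps_0^{r-1}\le1$. Then the bound $E\le2C_1\rho^\beta K$ passes from $\sigma/2$ to $\sigma$. It holds for small $\sigma$ because $z$ is bounded on $Q_\rho$. Hence it holds for $\sigma=\rho/8$.
\end{proof}

\subsection{Smallness at small scales}
\begin{proposition}\label{pro:vanish}
Let $M,\bar t>0$. Then $\sigma^{\beta-n}\int_{B_\sigma(x)}z(t)\to0$ as $\sigma\to0$, uniformly in $x\in\overline\Omega$, in $t\in[\bar t,T)$, and in all solutions with $\|z_0\|_{L^1}\le M$.
\end{proposition}

\begin{proof}
Here constants may depend on $M$ and $\bar t$. With $\rho=\min\{\rho_0,\sqrt{\bar t}/2\}$, \eqref{Morrey} and the mass bound give
\begin{equation}\label{Morrey2}
\int_{B_\sigma(x)}z(t)\le C\sigma^\delta\qquad(x\in\overline\Omega,\ t\ge\bar t/2,\ \sigma\le\rho).
\end{equation}
This settles the case $r<r_*$, which includes $r\le\max\{2,1+2/n\}$.

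Now let $r=r_*<\infty$, so that $\beta=n-\delta$ and $d_-<d_+$. Suppose there are solutions $u^j$, points $x_j\in\overline\Omega$, times $t_j\ge\bar t$ and radii $\sigma_j\to0$ with $\int_{B_{\sigma_j}(x_j)}z^j(t_j)\ge c\sigma_j^\delta$.

\emph{Step 1: a segregated limit.} Apply \eqref{mono} at $(x_j,t_j)$ with $\sigma=\sigma_j$. Its last term is $O(\tau_2)$, so $\JJ_j\ge c>0$ on $[\sigma_j^2,\sigma_j]$ for large $j$. The double integral on its left, taken over $[\sigma_j^2,\rho^2]$, is bounded. The number of disjoint intervals $[\lambda^2,3\lambda^2]$ in $[\sigma_j^2,\sigma_j]$ tends to infinity. We can thus choose such intervals, with $\lambda=\lambda_j$, on which that integral tends to zero. Put
\[
U^j(y,s)=\lambda_j^\beta u^j(x_j+\lambda_jy,\ t_j+\sigma_j^2+\lambda_j^2s),\qquad Z^j=|U^j|,\qquad-3<s<-1.
\]
By \eqref{Morrey2}, $\int_{B_R}Z^j(s)\le CR^\delta$ for $R\le\rho/\lambda_j$. Along a subsequence, $U^j_i$ converges to a Radon measure $U_i\ge0$ on $\mathcal O=\R^n\times(-3,-1)$. Let $Z=\sum_iU_i$. The region $|y|>R$ contributes at most $CR^{\delta-2n}$ to $\JJ_j(-\lambda_j^2s)$. Hence $\int_{B_R}Z^j(s)\ge c$ for a fixed large $R$ and all $s$, and so
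\begin{equation}\label{nonzero}
Z\big(\R^n\times(-3,-2)\big)>0.
\end{equation}
The double integral in \eqref{mono} is invariant under this rescaling, and the rescaled coefficients of $\LL$ converge locally uniformly to those of $\Delta$. Therefore
\begin{equation}\label{limit}
\pa_sZ=\Delta\sum_id_iU_i,\qquad e_i(y,-s)\,U_i=0.
\end{equation}
Let $h=|y|-R_0\sqrt{-s}$ and $\Sigma=\{h=0\}\cap\mathcal O$. By Lemma \ref{lem:Phi}, only species with $d_i=d_-$ are present in $\{h<0\}$, and only species with $d_i=d_+$ in $\{h>0\}$. So each $U_i$ vanishes on one side of $\Sigma$, and $Z$ solves a heat equation on each side.

\emph{Step 2: regular points of $\Sigma$.} Test the first equation in \eqref{limit} with $\chi\sqrt{h^2+\eta^2}$, where $0\le\chi\in C_c^\infty(\mathcal O\setminus\{y=0\})$. All terms are bounded as $\eta\to0$, except possibly the non-negative one containing $\chi\eta^2(h^2+\eta^2)^{-3/2}$. So that term is bounded too, and $\int_{\{|h|\le2\eta\}}\chi\,dZ\le C\eta$. In particular $Z(\Sigma)=0$.

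Fix a component of $\Sigma$. On a fixed compact part of it in $\{s>-2\}$ we can centre $c\eta^{-n-1}$ cylinders $Q_\eta$ with disjoint closures, all inside $\{|h|\le2\eta\}$. One of them satisfies $Z(\overline{Q_\eta})\le C\eta^{n+2}$. Hence $[Z^j]_{1,Q_\eta}\le K_0$ for large $j$, with $K_0\ge1$ independent of $\eta$. Fix a small $\eta$ with $\eta^\beta K_0\le\eps_0$. Proposition \ref{pro:eps}, applied to $u^j$ with radius $\lambda_j\eta$ and $K=K_0\lambda_j^{-\beta}$, bounds $Z^j$ in $L^q(Q')$. Here $Q'$ is the interior of $Q_{\eta/8}$, and it meets $\Sigma$.

By \eqref{A3}, each distribution $\sum_{l\le i}a_{il}(\pa_s-d_l\Delta)U_l$ is now bounded above in $Q'$ by an $L^{q/r}$ function. It is therefore a Radon measure, and by triangularity so is each $(\pa_s-d_i\Delta)U_i$. The gradient of the heat kernel is locally integrable, so $\nabla U_i\in L^1_{\rm loc}(Q')$. Since $U_i$ vanishes on one side of $\Sigma$, its trace on $\Sigma\cap Q'$ is zero for almost every $s$.

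\emph{Step 3: contradiction.} Take $(y_1,s_1)\in\Sigma\cap Q'$ and put
\[
G=\varrho^2-|y-y_1|^2-(s-s_1)^2-|h|,\qquad\varphi=G_+^3.
\]
For small $\varrho$, the Lipschitz function $\varphi$ has compact support in $Q'$, and $|\nabla G|\ge1/2$ on $\{G>0\}\setminus\Sigma$. On that set
\[
(\pa_s+d_i\Delta)\varphi\ge\tfrac32d_-G-CG^2\ge d_-G.
\]
Test \eqref{limit} with $\varphi$ and integrate by parts on each side of $\Sigma$. The traces of the $U_i$ vanish, so
\[
0=\sum_i\iint_{Q'\setminus\Sigma}U_i(\pa_s+d_i\Delta)\varphi\ge d_-\iint ZG_+.
\]
Thus $Z=0$ near $(y_1,s_1)$. Every component of $\mathcal O\setminus\Sigma$ has such a point, with $s_1>-2$, on its boundary. The strong maximum principle gives $Z=0$ in each component for $s<-2$. Since $Z(\Sigma)=0$, this contradicts \eqref{nonzero}.
\end{proof}

\subsection{Logarithmic non-concentration}
Put
\[
\KK(Q_\rho)=[z]_{q,Q_\rho}+\rho^2\big(1+[z]_{q,Q_\rho}^r\big),\qquad\Theta_i=\sum_{l<i}\Big(1-\frac{d_l}{d_{l+1}}\Big)_+.
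\]
The inequality $(1-ab)_+\le(1-a)_++(1-b)_+$ for $a,b>0$ shows that
\begin{equation}\label{subadd}
\Theta_j+(1-d_j/d_i)_+\le\Theta_i\le\Theta\qquad(j<i).
\end{equation}

\begin{proposition}\label{pro:log}
Let $\eps>0$, let $Q_\rho$ be admissible, and let $0<\sigma\le\rho_i:=8^{-i}\rho$. Put
\[
N=\log(\rho/\sigma),\qquad\tau=t_0+\sigma^2-t,\qquad\Gamma_d=\tau^{-n/2}e^{-|\xi|^2/(4d\tau)}.
\]
Then
\begin{equation}\label{log}
\sigma^{-n}\int_{B_\sigma(x_0)}u_i(t_0)+\iint_{Q_{\rho_i}}|f_i|\,\Gamma_{d_i}\le C_\eps\,\KK(Q_\rho)\,N^{\Theta_i+\eps}.
\end{equation}
If $\Theta=0$, this also holds with $\eps=0$.
\end{proposition}

\begin{proof}
We use induction on $i$, for all cylinders and all $\eps$ at once. Write $\KK=\KK(Q_\rho)$. Let $\zeta$ be a cut-off equal to $1$ on $Q_{\rho_i}$ and vanishing near the parabolic boundary of $Q_{2\rho_i}$, and let $\varphi=\zeta\Gamma_{d_i}$. The equation for $u_i$ gives
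\[
\int(u_i\varphi)(t_0)\,dV+\iint|f_i|\varphi\,dV\,dt=2\iint f_i^+\varphi\,dV\,dt+\iint u_i(\pa_t+d_i\LL)\varphi\,dV\,dt.
\]
By \eqref{freeze} and \eqref{A3},
\[
|(\pa_t+d_i\LL)\varphi|\le C\tau^{-1/2}\Gamma_{2d_i}+C\rho^{-n-2},\qquad f_i^+\le C(1+z)^r+C\sum_{j<i}|f_j|.
\]
Since $q>n+2$ and $q/r>(n+2)/2$, H\"older's inequality bounds the left side of \eqref{log} by
\begin{equation}\label{recursion}
C\KK+C\sum_{j<i}\iint_{Q_{2\rho_i}}|f_j|\,\Gamma_{d_i}.
\end{equation}
This proves the case $i=1$.

Let $j<i$. If $d_i\le d_j$, then $\Gamma_{d_i}\le\Gamma_{d_j}$, and the induction hypothesis bounds the $j$-th term directly. Only this case occurs when $\Theta=0$.

Suppose $d_i>d_j$. For $X\in Q_{2\rho_i}$ and $\sigma\le\varrho\le4\rho_i$, apply the induction hypothesis on $Q_{\rho/2}(X)\subset Q_\rho$, with $\varrho$ in place of $\sigma$. The corresponding kernel is at least $c\varrho^{-n}$ on $Q_\varrho(X)$, so
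\begin{equation}\label{Carleson}
\iint_{Q_\varrho(X)}|f_j|\le C\varrho^n\,\KK N^{\Theta_j+\eps}.
\end{equation}
Split $Q_{2\rho_i}$ into the $O(N)$ layers $\varrho^2\le\tau<4\varrho^2$ with $\varrho=2^l\sigma$, $l\ge0$. Cover each layer by cylinders $Q_\varrho(X)$ with bounded overlap. Summing \eqref{Carleson} against the Gaussian gives, for every $B>0$,
\[
\iint_{Q_{2\rho_i}}|f_j|\,\Gamma_B\le C_B\,\KK N^{1+\Theta_j+\eps}.
\]
Given $0<\vartheta<d_j/d_i$, define $B>0$ by $1/d_i=\vartheta/d_j+(1-\vartheta)/B$. Then $\Gamma_{d_i}=\Gamma_{d_j}^\vartheta\Gamma_B^{1-\vartheta}$. H\"older's inequality and the induction hypothesis on $Q_\rho$ yield
\[
\iint_{Q_{2\rho_i}}|f_j|\,\Gamma_{d_i}\le C\,\KK N^{\Theta_j+\eps+1-\vartheta}.
\]
Take $\vartheta\ge d_j/d_i-\eps$. By \eqref{subadd} and \eqref{recursion} we obtain \eqref{log} with $2\eps$, and $\eps$ was arbitrary.
\end{proof}

The next proposition is the only place where \eqref{A4} is used.

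\begin{proposition}\label{pro:sup}
There is $p\ge1$ such that, if $Q_\rho$ is admissible and \eqref{small} holds, then $z\le CK^p$ in $Q_{\rho/32}$.
\end{proposition}

\begin{proof}
Proposition \ref{pro:eps} and $\rho^2K^{r-1}\le1$ give $\KK(Q_{\rho/16}(X))\le CK$ for $X\in Q_{\rho/16}$. By Proposition \ref{pro:log},
\begin{equation}\label{log2}
[z]_{1,Q_\sigma(X)}\le CK\big(\log(\rho/\sigma)\big)^{\Theta+\eps}\qquad\text{if }Q_\sigma(X)\subset Q_{\rho/16},\ \sigma\le8^{-m}\rho/16.
\end{equation}
If $\Theta=0$, take $\eps=0$ and let $\sigma\to0$.

Otherwise fix $\eps$ with $\gamma(\Theta+\eps)<1$, and set $\sigma(L)=\rho\exp(-(2L)^\gamma)$. Choose $L_0\ge1$, independent of $\rho$, with $\sum_{l\ge0}\sigma(2^lL_0)\le8^{-m}\rho/32$. We use a doubling argument as in \cite{PQS}. Let $X_1\in Q_{\rho/32}$ satisfy $z(X_1)\ge L_0$. As long as it is possible, choose $X_{l+1}\in Q_{\sigma(z(X_l))}(X_l)$ with $z(X_{l+1})>2z(X_l)$. All these cylinders lie in $Q_{\rho/16}$, where $z$ is bounded. So the process stops at a point $X$ with
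\[
L:=z(X)\ge z(X_1),\qquad z\le2L\ \text{ in }Q_{\sigma(L)}(X).
\]
In this cylinder $\sigma(L)^2f_i^+\le C$ by \eqref{A4}. Now \eqref{lmp} and \eqref{log2} give $L\le CKL^{\gamma(\Theta+\eps)}$. The claim follows with $1/p=1-\gamma(\Theta+\eps)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
It remains to control solutions near $t=0$. Let
\[
\MM_\rho(x)=\sup_{R\ge\rho}\frac1{|B_R|}\int_{B_R(x)\cap\Omega}z_0,\qquad\MM=\sup_{\rho>0}\MM_\rho.
\]

\begin{lemma}\label{lem:point}
There is $C_0$, and for each $K\ge1$ a time $t_K\in(0,\rho_0^2]$ independent of $u$, such that
\[
z(x,t)\le C_0K\qquad\text{whenever }x\in\overline\Omega,\quad0<t\le t_K,\quad\MM_{\sqrt t}(x)\le K.
\]
If \eqref{Lip} holds, one can take $t_K=cK^{-k}$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=\zeta(y)t^{-n/2}W((y-x)/\sqrt t)$, where $\zeta$ is a cut-off for $B_{\rho_0}(x)\subset B_{2\rho_0}(x)$. Then $|\LL\varphi|\le Ct^{-1}\varphi+C$. By \eqref{test} and Gronwall's lemma, for $0\le s\le t$,
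\[
\int z(s)\varphi\,dV\le C\int z_0\varphi\,dV+C\|z_0\|_{L^1}\le C\MM_{\sqrt t}(x).
\]
The last step uses a dyadic decomposition and $|\pi(y)-x|\le3|y-x|$. Thus $[z]_{1,Q_\rho(x,t)}\le CK$ for $\rho=\sqrt t/2$. If $t$ is small in terms of $K$, Proposition \ref{pro:sup} applies. Then \eqref{lmp} on $Q_{\rho/32}(x,t)$ gives $z(x,t)\le CK+Ct\Lambda(CK^p)$, which proves the first claim.

Under \eqref{Lip} we have $|f|\le C(1+z)^{k+1}$, so we may assume $1<r\le k+1$ and take $q=(k+1)(n+3)$. If $tK^k\le c$, Proposition \ref{pro:eps} applies, and \eqref{lmp} on $Q_{\rho/8}(x,t)$ gives $z(x,t)\le C(K+tK^{k+1})\le CK$.
\end{proof}

\begin{lemma}[Initial trace]\label{lem:trace}
For $K\ge1$ and $0<t\le t_{2^nK}$,
\begin{equation}\label{trace}
\sum_i\|u_i(t)-S(d_it)u_{i,0}\|_{L^1(\Omega)}\le CI(K/2)+Ct\Lambda(CK).
\end{equation}
\end{lemma}

\begin{proof}
Let $O=\{x\in\Omega:\MM(x)>K\}$. The maximal inequality gives $K|O|\le CI(K/2)$. If $B_{\sqrt t}(x)\cap\Omega\subset O$, then $S(d_it)\one_O(x)\ge c_1>0$ by \eqref{kernel}. Otherwise $\MM_{\sqrt t}(x)\le2^nK$, and Lemma \ref{lem:point} gives $z(x,t)\le C_2K$ with $C_2=2^nC_0$. Define
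\[
v_i=S(d_it)\big(\min\{u_{i,0},K\}-c_1^{-1}K\one_O\big)-t\Lambda(C_2K).
\]
In the first case $v_i(x,t)\le0$. So wherever $v_i>u_i$ we have $z\le C_2K$, and there
\[
(\pa_t-d_i\Delta)(v_i-u_i)=-\Lambda(C_2K)-f_i\le0.
\]
It follows that $\int_\Omega(v_i-u_i)_+$ is non-increasing. It tends to zero as $t\to0$, so $u_i\ge v_i$. This bounds $\|(S(d_it)u_{i,0}-u_i(t))_+\|_{L^1}$ by the right side of \eqref{trace}. Finally, $\sum_i\int_\Omega(u_i(t)-S(d_it)u_{i,0})\le0$ by \eqref{A2}. The parts of opposite sign therefore obey the same bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Proposition \ref{pro:vanish}, there is $\sigma=\sigma(M,\bar t)$ such that $Q_\sigma(x,t)$ is admissible and satisfies \eqref{small} with $K=\eps_0\sigma^{-\beta}$, for all $x\in\overline\Omega$ and $t\in[\bar t,T)$. Proposition \ref{pro:sup} gives $z(x,t)\le C(M,\bar t)$. Together with the continuation criterion, this proves (ii).

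Next we establish a compactness property.
\begin{itemize}
\item[(C)] \emph{If $u^j$ are global solutions and $u^j(0)\to u_0$ in $L^1$, then a subsequence converges in $C([0,T];L^1)$, for every $T$, to a global solution with datum $u_0$.}
\end{itemize}
By (ii) and maximal regularity, $u^j$ is bounded in $W^{2,1}_p(\Omega\times(s,s'))$ for all $p<\infty$ and $0<s<s'$. So a subsequence converges locally uniformly in $\overline\Omega\times(0,\infty)$, and the limit satisfies the equations and the boundary condition. The data lie in a compact subset of $L^1$. Their tails $I(K/2)$ are thus uniformly small for large $K$, and $S(t)u^j(0)-u^j(0)\to0$ in $L^1$ uniformly in $j$. Choosing first $K$ and then $t$ in \eqref{trace}, we get $\sup_j\|u^j(t)-u^j(0)\|_{L^1}\to0$ as $t\to0$. This proves (C).

The bounded data $\min\{u_{i,0},j\}$ have global solutions by (ii). Hence (C) gives (i).

If $u_0$ is bounded, Lemma \ref{lem:point} with $K=1+\|z_0\|_{L^\infty}$ and (ii) show that every solution is bounded. Uniqueness then follows from \eqref{A1} and Gronwall's lemma in $L^1$. For general $u_0$, let $\mathsf d(u_0)$ be the diameter in $C([0,1];L^1)$ of the set of solutions. By (C), $\mathsf d$ is upper semicontinuous. So $\{\mathsf d=0\}$ is a $G_\delta$ set, and it contains the dense set of bounded data. Solutions which agree on $[0,1]$ agree for all times. This proves (iii).
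\end{proof}

\section{Extensions}\label{sec:ext}
In the examples below we assume $0\in\Omega$.

\subsection{Proof of Theorem \ref{thm:blow}}
We convert a slow species into a faster one at a distance of order $\sqrt{\tau\log|\log\tau|}$ from the origin, where $\tau=T-t$. Little of the loss reaches the origin, while more of the gain does.

For $\alpha\in\R$ and $0\le a\le d_+$ let
\[
L(\tau)=\log\frac1\tau,\qquad R(\tau)=\sqrt{4a\log L(\tau)},\qquad h_{\alpha,a}(x,\tau)=\tau^{-1}L^\alpha\,\one_{\{R\le|x|/\sqrt\tau\le R+1\}}.
\]
Fix $T<e^{-1}$ so small that, for $0<\tau\le T$, these functions are supported in a fixed compact subset of $\Omega$ and in $\{|x|^2+\tau\le\sqrt\tau\}$. Let $G_dh$ be the solution of $\pa_tv-d\Delta v=h$ in $\Omega\times(0,T)$ with Neumann condition and zero datum. Put $s_0=|x|^2+\tau$ and $N=\log(e+1/s_0)$.

\begin{lemma}\label{lem:pump}
Let $\eps>0$ and $\alpha'=\alpha+1-a/d$. Then, in $\Omega\times(0,T)$,
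\[
cN^{\alpha'-\eps}\le1+G_dh_{\alpha,a}\le C\big(1+N^{\max\{\alpha,\alpha'\}+\eps}\big).
\]
\end{lemma}

\begin{proof}
The source $h=h_{\alpha,a}$ is integrable and supported away from $\pa\Omega$. Hence the whole space potential
\[
\int_\tau^T\big(e^{d(s-\tau)\Delta}h(\cdot,s)\big)(x)\,ds
\]
has a bounded normal derivative on $\pa\Omega$, and it differs from $G_dh\ge0$ by a bounded function. It is bounded away from $(x,\tau)=(0,0)$. We may thus assume that $N$ is large, and we split the integral into three parts.

For $s\ge Ns_0$ we have $\tau/s\le1/N$, $|x|^2/s\le1/N$ and $R(s)^2\le C\log N$. On the support of $h(\cdot,s)$ this gives
\[
\frac{|x-y|^2}{4d(s-\tau)}=\frac{R(s)^2}{4d}+O(R(s)+1).
\]
The integrand therefore equals $s^{-1}L(s)^{\alpha-a/d}e^{O(R(s)+1)}$. The last factor lies between $cL(s)^{-\eps/2}$ and $CL(s)^{\eps/2}$. Since $L(s)$ runs from $L(T)$ to $N-\log N+o(1)$, this part lies between $cN^{\alpha'-\eps}$ and $C(1+N^{\alpha'+\eps})$.

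For $s_0/N^2\le s\le Ns_0$ the integrand is at most $s^{-1}L(s)^\alpha$. This part is at most $CN^\alpha\log N$.

The range $\tau<s<s_0/N^2$ occurs only if $|x|^2\ge s_0/2$. There the source is supported in $|y|\le|x|/2$, where the heat kernel is at most $C|x|^{-n}$. This part is at most
\[
Cs_0^{-n/2}\int_0^{s_0/N^2}s^{n/2-1}L(s)^{\alpha+1}\,ds\le CN^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
Put $p_i=\Theta_i-2(i-1)\eps$, with $\eps$ so small that $\gamma p_m>1$. Let $g_0=g_m=0$. We construct $g_1,\dots,g_{m-1}\ge0$ such that
\begin{equation}\label{chain}
v_i:=2+G_{d_i}g_{i-1}\ge c(1+N^{p_i}),\qquad G_{d_i}g_i\le v_i/2\qquad(i=1,\dots,m).
\end{equation}
The first inequality holds for $i=1$. Assume it for some $i<m$, and take $g_i=\eta_ih_{\alpha,a}$ with
\[
(\alpha,a)=(p_i-\eps,\ d_i)\ \text{ if }d_{i+1}>d_i,\qquad(\alpha,a)=(p_i-1-\eps,\ 0)\ \text{ otherwise}.
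\]
For $d=d_i$ we have $\max\{\alpha,\alpha'\}=p_i-\eps$. Lemma \ref{lem:pump} then gives the second inequality in \eqref{chain} if $\eta_i>0$ is small. For $d=d_{i+1}$ we have $\alpha'-\eps=p_{i+1}$, which gives the first inequality for $i+1$.

Set $w_i=v_i-G_{d_i}g_i\ge v_i/2\ge1$. It has datum $2$, satisfies the Neumann condition, and solves
\[
\pa_tw_i-d_i\Delta w_i=F_i:=g_{i-1}-g_i.
\]
Also $w_m\ge cN^{p_m}$, so $w_m(0,t)\to\infty$ as $t\to T$. On the support of $F_i$ we have $N\ge L(\tau)/2$. Since $\gamma p_m>1$,
\[
|F_i|\le C\tau^{-2}\le Ce^{4N}\le C\exp\big((w_m/2)^\gamma\big)
\]
there. Choose a smooth $\chi:\R_+\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Define
\begin{equation}\label{realise}
f_i(x,t,u)=F_i(x,t)\prod_{j=1}^m\chi\Big(\frac{u_j}{w_j(x,t)}\Big)\ \text{ for }t<T,\qquad f_i=0\ \text{ for }t\ge T.
\end{equation}
These functions vanish unless $u_j\ge w_j/2$ for all $j$. Hence they are quasi-positive and satisfy $|f_i|+|\nabla_uf_i|\le C\exp(|u|^\gamma)$. The identity $\sum_{j\le i}F_j=-g_i$ gives the conditions on the sums. Finally, $w$ solves \eqref{sys} on $[0,T)$. It is the only solution, because $f$ is globally Lipschitz in $u$ on compact subintervals of $[0,T)$.
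\end{proof}

\begin{remark}\label{rem:r}
Formula \eqref{realise} also gives blow-up for every $r>r_*$, with a self-similar profile as in \cite{PS}. For $\eps\ge0$, let $\delta_\eps,\Phi_\eps,R_\eps$ be the objects of Lemma \ref{lem:Phi} for the coefficients $d_\pm+\eps$. Let $a_\eps=d_-+\eps$ in $B_{R_\eps}$ and $a_\eps=d_++\eps$ outside. By \eqref{Phi},
\[
Z_\eps=\frac{\Phi_\eps}{a_\eps}\exp\int_0^{|y|}\frac{s\,ds}{2a_\eps(s)}\qquad\text{solves}\qquad2\Delta(a_\eps Z_\eps)=y\cdot\nabla Z_\eps+(n-\delta_\eps)Z_\eps
\]
in distributions. Outside $B_{R_\eps}$ this is Kummer's equation. Its growing solution is excluded by the decay of $\Phi_\eps$, so $Z_\eps\asymp(1+|y|)^{\delta_\eps-n}$. Test the inequality $(a_0+\eps)\Delta\Phi_\eps+\frac12y\cdot\nabla\Phi_\eps+\frac{\delta_\eps}2\Phi_\eps\le0$ with $Z_0$. Since $\Phi_\eps$ decreases on $B_{R_\eps}$, we have $-\Delta\Phi_\eps\le n\Phi_\eps/(2d_-)$, and we get $\delta_\eps\le\delta+n\eps/d_-$. Fix $\eps>0$ with $b:=n-\delta_\eps\ge2/(r-1)$.

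Let $U_-=e^{\eps\Delta}(Z_\eps\one_{B_{R_\eps}})$, $U_+=e^{\eps\Delta}Z_\eps-U_-$ and $v_\pm=\tau^{-b/2}U_\pm(x/\sqrt\tau)$. In the variable $x$ the smoothing is $e^{\eps\tau\Delta}$, which lowers both diffusion coefficients by $\eps$. So the functions $F_\pm=(\pa_t-d_\pm\Delta)v_\pm$ add up to zero. As $U_-$ is a Schwartz function, $|F_\pm|\le C(v_-+v_+)^{1+2/b}$. Near $\pa\Omega$, the functions $v_\pm$ and $F_\pm$ are bounded, and hence so is $\nabla v_\pm$. Adding bounded caloric functions, we obtain $w_\pm\ge1+v_\pm$ satisfying the Neumann condition. Use these for two species with coefficients $d_\pm$, and $w_j=1$ for the others. Then \eqref{realise} conserves mass and satisfies \eqref{A1} and $|f|\le C|u|^r$, while $w$ blows up.
\end{remark}

\subsection{Proof of Theorem \ref{thm:uniq}}\label{sec:uniq}
\begin{proof}[Proof of (i)]
Condition \eqref{Lip} implies \eqref{A4} for every $\gamma>0$, so Section \ref{sec:main} applies. For every $\lambda>0$,
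\[
K(t):=1+\sup_x\MM_{\sqrt t}(x)\le1+\lambda+Ct^{-n/2}I(\lambda).
\]
In the cases $k<2/n$, $k=2/n$ and $k>2/n$, take $\lambda=1$, $\lambda=t^{-n/4}$ and $\lambda=\eta t^{-1/k}$ with arbitrarily small $\eta$, respectively. As $t\to0$ we obtain, in the same order,
\[
K(t)^k=O(t^{-nk/2}),\qquad K(t)^k=o\Big(\frac1{t|\log t|}\Big),\qquad K(t)^k=o\Big(\frac1t\Big).
\]
In each case $tK(t)^k\to0$. By Lemma \ref{lem:point}, every solution satisfies $\|z(t)\|_{L^\infty}\le C_0K(t)$ for small $t$. Let $Y(t)$ be the $L^1$ distance between two solutions. By \eqref{Lip}, for small $0<s<t$,
\[
Y(t)\le Y(s)\exp\Big(C\int_s^tK^k\Big).
\]
As $s\to0$, the exponential is $O(1)$, $|\log s|^{o(1)}$ and $s^{-o(1)}$, respectively. Lemma \ref{lem:trace} at the level $s^{-1/(2k+2)}$ gives
\[
Y(s)\le CI\big(\tfrac12s^{-1/(2k+2)}\big)+C\sqrt s.
\]
This is $o(1)$, $O(|\log s|^{-n/2})$ and $O(s^c)$ with $c>0$, respectively. Hence $Y(t)=0$ for small $t$, and then for all $t$.
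\end{proof}

\begin{proof}[Proof of (ii)]
Write $z=u_1+u_2$, $v=u_1-u_2$ and $\theta=v/z$. Let
\[
f_1=-\kappa z^ku_1+z^{k-1}u_1u_2h(\theta),\qquad f_2=-\kappa z^ku_2-z^{k-1}u_1u_2h(\theta),\qquad u_0=(z_0/2,z_0/2).
\]
With a large parameter $A\ge2$, we choose
\[
\begin{array}{lllll}
k=2/n:&\kappa=0,&h=\theta,&z_0=A|x|^{-n}\big|\log|x|\big|^{-1-n/2}\one_{B_{1/2}},&b(t)=(t|\log t|)^{-n/2},\\[3pt]
k>2/n:&\kappa=1,&h=1-(1-A\theta)^2,&z_0=|x|^{-2/k},&b(t)=t^{-1/k}.
\end{array}
\]
In both cases $I(\lambda)=O(I_k(\lambda))$. The map $f$ is homogeneous of degree $k+1$ and smooth on $\R^2_+\setminus\{0\}$, so \eqref{Lip} holds. Conditions \eqref{A1} and \eqref{A2} are clear. Condition \eqref{A3} holds with $r=1+2/n$ in the first case. In the second case $h\le1$ gives $f_1\le0$, and $f$ is a polynomial for integer $k\ge3$. The system reads
\begin{equation}\label{zv}
\pa_tz-\Delta z+\kappa z^{k+1}=0,\qquad\pa_tv-\Delta v+\kappa z^kv=\tfrac12z^{k+1}(1-\theta^2)h(\theta).
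\end{equation}
Let $z>0$ solve the first equation with datum $z_0$. Since $h(0)=0$, the pair $(z/2,z/2)$ is one solution. We construct another.

Fix a small $t_0$ and let $P=\{|x|<\sqrt t,\ 0<t<t_0\}$. The constants below do not depend on $A$. We claim that
\begin{equation}\label{zbounds}
\kappa z^k\le\frac\kappa{kt}\ \text{ everywhere},\qquad z\ge cA^{1-\kappa}b(t)\ \text{ in }P.
\end{equation}
The first bound follows by comparison with the ordinary differential equation. For $\kappa=0$ the second follows from \eqref{kernel}. For $\kappa=1$ use also the subsolution $e^{-s/t}S(s)(t^{-1/k}\one_{B_{\sqrt t}})$ on $0\le s\le t$.

Let $g=b^{k+1}\one_P$. Let $V\ge0$ solve $(\pa_t-\Delta+\kappa z^k)V=g$ with Neumann condition and zero datum; it is the increasing limit of the solutions with sources $g\one_{\{t>\eps\}}$. By \eqref{zbounds},
\[
\int_0^t(s/t)^{\kappa/k}S(t-s)g(s)\,ds\le V(t)\le\int_0^tS(t-s)g(s)\,ds.
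\]
In both cases $\int_0^ts^{n/2}b(s)^{k+1}ds=ct^{n/2}b(t)$ and $tb(t)^k\le1$. Splitting the integrals at $t/2$ and using \eqref{kernel}, we find
\[
V\le Cb(t),\qquad V\ge cb(t)\ \text{ in }P,\qquad\|V(t)\|_{L^1}\le Ct^{n/2}b(t)\to0\ \text{ as }t\to0.
\]
Choose $\eta>0$ so small that $\underline v=\eta V$ satisfies $\underline v\le z/A$ in $P$. Since $g=0$ outside $P$, the integral $\int_\Omega(\underline v-z/A)_+$ is non-increasing. It tends to zero as $t\to0$, so $\underline v\le z/A$ in $\Omega\times(0,t_0)$.

For $0\le\theta\le1/A$ we have $\frac12(1-\theta^2)h(\theta)\ge\frac38A^\kappa\theta$. The right side of the second equation in \eqref{zv}, evaluated at $\underline v$, is therefore at least
\[
\tfrac38A^\kappa z^k\underline v\ge cA^{\min\{k,1\}}\eta g\ge\eta g
\]
for large $A$. Thus $\underline v$ is a subsolution.

Let $u^\eps$ be the global solution with the bounded datum $\frac12(z+\underline v,z-\underline v)(\eps)$. Its sum is $z(\eps+\cdot)$, and comparison gives $u_1^\eps-u_2^\eps\ge\underline v(\eps+\cdot)$ up to time $t_0-\eps$. The data converge to $u_0$ in $L^1$ as $\eps\to0$. Property (C) now yields a global solution with datum $u_0$ and $u_1-u_2\ge\underline v>0$ in $P$.
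\end{proof}

\begin{remark}\label{rem:measure}
No finite measure $\mu\ge0$ with singular part $\mu_s\ne0$ is an admissible datum for all the systems in Theorem \ref{thm:main}; for Dirac masses this goes back to \cite{BF}. Indeed, weak limits of $\min\{S(t)\mu,j\}$ as $t\to0$ are bounded functions below $\mu$. So there are $t_j\downarrow0$ with $\|(S(t_j)\mu-j)_+\|_{L^1}\ge\|\mu_s\|/2$. Choose a locally Lipschitz $g$ with $g(0)=0$, $g>0$ on $(0,\infty)$ and $\int_j^\infty ds/g(s)\le t_j$. A Neumann solution of $\pa_tu-\Delta u=-g(u)$ with $u(t)\rightharpoonup\mu$ would satisfy $u(t)\le S(t)\mu$, and hence $\|S(t)\mu-u(t)\|_{L^1}\to0$. But comparison with the ordinary differential equation gives $u(t_j)\le j$, a contradiction.
\end{remark}

\end{document}
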